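\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,bm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\mmod}[1]{\,\,(\mathrm{mod}\,\,#1)}
\newcommand{\E}{\mathcal{E}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\ba}{\bm{\alpha}}
\newcommand{\bb}{\bm{\beta}}
\DeclareMathOperator{\meas}{meas}

\title[The quadratic mean value theorem for ellipsephic sets]{A short proof of the quadratic mean value theorem for ellipsephic sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Vinogradov's mean value theorem, missing digits, square functions}

\begin{document}

\begin{abstract}
We give a short proof of Biggs's bound for the weighted number of solutions of the quadratic Vinogradov system in integers with restricted digits. The efficient congruencing iteration is replaced by two applications of one elementary estimate for exponential sums over differences. The bound obtained is slightly stronger: its exponent is explicit, and there is no factor $X^\epsilon$.
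\end{abstract}
\maketitle

\section{Introduction}

The quadratic case of Vinogradov's mean value theorem concerns the system
\begin{equation}\label{system}
x_1^j+\dots+x_s^j=y_1^j+\dots+y_s^j\qquad(j=1,2).
\end{equation}
Biggs \cite{Biggs} showed that it has unusually few solutions when the digits of the variables come from a set with little additive structure. The purpose of this paper is to give a direct proof of her theorem.

Let $t\geq2$ be an integer and $p$ an odd prime. Let $A\subset\mathbb{N}\cup\{0\}$, and suppose that $A_p=A\cap[0,p-1]$ has at least two elements. The associated \emph{ellipsephic} set $\E$ consists of the positive integers all of whose base $p$ digits lie in $A_p$. For $X\geq1$ put $\E(X)=\E\cap[1,X]$ and $Y=\#\E(X)$. We measure the additive structure of the digits by
\begin{equation}\label{defK}
K=p^{\kappa}=\max_{h}\#\{(d_1,\dots,d_t)\in A_p^t : d_1+\dots+d_t\equiv h\mmod{p}\}.
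\end{equation}
Permuting a non-constant tuple shows that $K\geq2$. Throughout, implied constants depend at most on $p$ and $t$. Let $I_s(X)$ count the solutions of \eqref{system} with all variables in $\E(X)$.

\begin{theorem}\label{count}
For every $s\in\mathbb{N}$, we have $I_s(X)\ll X^{3\kappa}(Y^s+Y^{2s-3t})$.
\end{theorem}

For unrestricted variables, the system \eqref{system} can be handled with the divisor bound, even in the presence of weights (see Bourgain \cite{Bourgain}). The analogous systems of higher degree were settled by Wooley's efficient congruencing \cite{Wcubic,NEC} and by the decoupling method of Bourgain, Demeter and Guth \cite{BDG}. In the ellipsephic setting these deeper methods have been used already in degree two: efficient congruencing in \cite{Biggs} (see \cite{BiggsGen} for higher degrees), and decoupling in the work of Chang, de Dios Pont, Greenfeld, Jamneshan, Li and Madrid \cite{Chang}.

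Our main result allows arbitrary complex weights $\mathfrak{a}_x$. With $e(z)=e^{2\pi iz}$ and $\T=\mathbb{R}/\mathbb{Z}$, put
\[
J_s(X)=\int_{\T^2}\Big|\sum_{x\in\E(X)}\mathfrak{a}_xe(\alpha_1x+\alpha_2x^2)\Big|^{2s}\,d\ba .
\]

\begin{theorem}\label{main}
For every odd prime $p$, every integer $t\geq2$ and every $s\geq3t$, we have
\[
J_s(X)\ll Y^{s-3t}X^{3\kappa}\Big(\sum_{x\in\E(X)}|\mathfrak{a}_x|^2\Big)^s .
\]
\end{theorem}

Theorem \ref{count} follows on taking $\mathfrak{a}_x=1$, and using H\"older's inequality when $s<3t$.

In the terminology of \cite{Biggs}, the set $A$ is an $E_t(\delta)$-set if there is a constant $C$ such that
\begin{equation}\label{Etd}
\#\{(d_1,\dots,d_t)\in A_p^t : d_1+\dots+d_t=h\}\leq Cp^{\delta}
\end{equation}
for all $h$, uniformly in $p$. It is an $E_t^*$-set if it is an $E_t(\delta)$-set for every $\delta>0$. The main theorem of Biggs \cite[Theorem 1.2]{Biggs} now follows, with an explicit value for its $\epsilon$.

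\begin{corollary}\label{cor}
Suppose that \eqref{Etd} holds, and let $s\geq3t$. Then for every odd prime $p$,
\[
J_s(X)\ll Y^{s-3t}X^{3\delta+\epsilon_p}\Big(\sum_{x\in\E(X)}|\mathfrak{a}_x|^2\Big)^s,
\qquad\text{where}\quad\epsilon_p=\frac{3\log(tC)}{\log p}.
\]
Given $\epsilon>0$, the exponent of $X$ is therefore at most $3\delta+\epsilon$ once $p\geq(tC)^{3/\epsilon}$. If $A$ is an $E_t^*$-set, the exponent may be replaced by $\epsilon$ for all sufficiently large $p$.
\end{corollary}

\begin{proof}
A residue class modulo $p$ has at most $t$ members in $[0,t(p-1)]$, so $K\leq tCp^\delta$. For the last assertion take $\delta=\epsilon/6$.
\end{proof}

The statement in \cite{Biggs} does not mention a relation between $p$ and $\epsilon$, but it is false without one, even when $C=1$. Take $A=\{0,1\}$, $t=5$ and $3^\delta=10$, so that \eqref{Etd} holds with $C=1$. For $p=3$ and $X=3^n$ we have $Y=2^n$. The two left-hand sides of \eqref{system} with $s=15$ take $O(X^3)$ pairs of values, so Cauchy's inequality gives
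\[
I_{15}(X)\gg Y^{30}X^{-3}=(16/15)^{3n}\,Y^{15}X^{3\delta}.
\]
The dependence enters \cite{Biggs} in the proof of Lemma 2.2, where a factor $(2t-1)C$ for each digit is absorbed into the implied constant. Keeping this factor leads to $\epsilon_p$ with $2t-1$ in place of $t$, so Corollary \ref{cor} contains the bound which that argument gives for every $p$. The base is likewise taken large in terms of $\epsilon$ in \cite[Section 1.4.2]{Chang}.

The proofs in \cite{Biggs} and \cite{Chang} both introduce a family of mixed mean values, bound each in terms of the next and of the unknown optimal constant, and iterate. The number of steps grows as $\epsilon\to0$. We need no such iteration, and no analysis of carries. Our only arithmetic input is Lemma \ref{diff}, a bound for the $2t$-th moment of a sum with frequencies $(x-y,x^2-y^2)$.

In outline the argument runs as follows, if we take equal weights and ignore powers of $K$. Normalise the exponential sum to have mean square $1$, and let $F$ and $F'$ be its parts in two different classes modulo $p$. Cut the whole sum into its $M$ parts modulo $p^k$, and let $S$ be the sum of their squared moduli. Since $|F|^2\leq MS$, we can choose $M\asymp\lambda^2$ so that $|F|>\lambda$ forces $S>2$. Now $F\overline{F'}$ and $S-1$ are both sums over differences, and applying Lemma \ref{diff} to each gives
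\[
\int_{S>2}|FF'|^{2t}\ll\int_{S>2}S^{2t}\ll\int_{\T^2}|S-1|^{2t}\ll M^{-t}.
\]
Hence $|F|$ and $|F'|$ both exceed $\lambda$ on a set of measure $O(\lambda^{-6t})$, which accounts for the exponent $2s=6t$. For general weights we first delete the residue classes that carry too much weight.

This plan is indebted to the high-low method of Guth, Maldague and Wang \cite{GMW} for the sixth moment. Its $p$-adic form is due to Guo, Li and Yung \cite{GLY}, and was sharpened by Deng, Fan, Guo, Guo and Luo \cite{DFGGL} and by Li and Yung \cite{LY}. The square functions, the local bilinear estimate and the stopping rule used below all have counterparts in those papers. There one prunes wave packets. Here Lemma \ref{diff} controls $S-1$ directly, so it is enough to delete terms from the sum. The attempt to reach the critical moment in one step from a lower one was prompted by work of Wei \cite{Wei}, whose method is different. Lemma \ref{digit} is a one-digit version of \cite[Lemma 2.2]{Biggs}, the shift of variables in Lemma \ref{diff} is familiar from efficient congruencing, and the reduction to two classes modulo $p$ is a simple case of an argument of Bourgain and Guth \cite{BG}. No result from these papers is assumed. We do not reprove the more general decoupling theorem of \cite{Chang}, which can give smaller exponents for particular digit sets.

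Section \ref{prelim} contains three lemmas, and Theorem \ref{main} is deduced from the last of them in Section \ref{proof}.

\section{Preliminaries}\label{prelim}

For $n\geq0$, let $\E_n$ be the set of integers $x=\sum_{0\leq i<n}x^{(i)}p^i$ with every digit $x^{(i)}$ in $A_p$. Let $G_k$ be the finite subgroup $(p^{-k}\mathbb{Z}/\mathbb{Z})^2$ of $\T^2$. When $G$ is $\T^2$ or one of the groups $G_k$, we write $\|F\|_G$ for the $L^{2t}$ norm of $F$ with respect to the uniform probability measure on $G$.

The first lemma gives the cost of splitting a sum according to one digit.

\begin{lemma}\label{digit}
Let $F_d$ $(d\in A_p)$ be trigonometric polynomials. Suppose that there are $\bb\in G$, $\theta\in\mathbb{R}$ and an integer $u$ with $p\nmid u$ such that $F_d(\ba+\bb)=e(\theta+ud/p)F_d(\ba)$ for all $\ba$ and $d$. Then
\[
\Big\|\sum_dF_d\Big\|_G^2\leq K^{1/t}\sum_d\|F_d\|_G^2 .
\]
\end{lemma}

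\begin{proof}
Write $(\sum_dF_d)^t=\sum_{h=0}^{p-1}P_h$, where $P_h$ is the sum of the products $F_{d_1}\cdots F_{d_t}$ with $d_1+\dots+d_t\equiv h\mmod{p}$. Translation by $\bb$ multiplies $P_h$ by $e(t\theta+uh/p)$. These factors are distinct, so the $P_h$ are orthogonal on $G$. Each $P_h$ has at most $K$ summands, and Cauchy's inequality gives
\[
\int_G\Big|\sum_dF_d\Big|^{2t}=\sum_h\int_G|P_h|^2\leq K\int_G\Big(\sum_d|F_d|^2\Big)^t .
\]
Take $t$-th roots and apply the triangle inequality in $L^t(G)$.
\end{proof}

We say that a pair $(x,y)$ of distinct elements of $\E_m$ has \emph{type} $(j,a,b)$ if $j$ is the lowest position at which their digits differ, and $x^{(j)}=a$, $y^{(j)}=b$. Thus $0\leq j<m$ and $a\neq b$.

\begin{lemma}\label{diff}
Let
\[
H(\ba)=\sum_{x,y}c_{x,y}\,e\big(\alpha_1(x-y)+\alpha_2(x^2-y^2)\big),
\]
where $c_{x,y}\in\mathbb{C}$ and the sum is over the pairs in $\E_m^2$ of a fixed type $(j,a,b)$. If $G$ is either $\T^2$ or $G_{m+j}$, then
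\[
\|H\|_G^{2t}\leq K^{2m-j}\Big(\sum_{x,y}|c_{x,y}|^2\Big)^t .
\]
\end{lemma}

\begin{proof}
We split the sum one digit at a time, starting from the lowest. Let $0\leq i<m$ with $i\neq j$, and consider a subsum in which $x\equiv\xi$ and $y\equiv\eta\mmod{p^i}$ for fixed $\xi,\eta\in\E_i$. Translation by $\bb=p^{-i-j-1}(-2\eta,1)\in G$ multiplies the term indexed by $(x,y)$ by $e(\Phi/p^{i+j+1})$, where $\Phi=(x-\eta)^2-(y-\eta)^2$. We claim that
\begin{equation}\label{phase}
\Phi\equiv(\xi-\eta)^2+2(a-b)p^{i+j}x^{(i)}\mmod{p^{i+j+1}}.
\end{equation}
If $i<j$, then $\xi=\eta$, and $\Phi$ is the product of
\[
x-y\equiv(a-b)p^j\mmod{p^{j+1}}\qquad\text{and}\qquad x+y-2\eta\equiv2p^ix^{(i)}\mmod{p^{i+1}}.
\]
If $i>j$, then $\Phi\equiv(\xi-\eta)^2+2(\xi-\eta)(x-\xi)\mmod{p^{2i}}$, where $2i\geq i+j+1$ and
\[
\xi-\eta\equiv(a-b)p^j\mmod{p^{j+1}},\qquad x-\xi\equiv p^ix^{(i)}\mmod{p^{i+1}}.
\]
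In both cases \eqref{phase} follows.

Since $p\nmid2(a-b)$, Lemma \ref{digit} allows us to split any such subsum according to the value of $x^{(i)}$, at the cost of a factor $K^{1/t}$ in the squared norm. When $i<j$ this also fixes $y^{(i)}$. When $i>j$ we split once more, according to $y^{(i)}$, by the same argument with the roles of $x$ and $y$ exchanged. After $j+2(m-1-j)\leq2m-j$ rounds of splitting, only single terms remain. Hence $\|H\|_G^2\leq K^{(2m-j)/t}\sum|c_{x,y}|^2$.
\end{proof}

Now fix $n\geq1$. Given a sum $g(\ba)=\sum_{x\in\E_n}\mathfrak{b}_xe(\alpha_1x+\alpha_2x^2)$, an integer $k$ with $1\leq k\leq n$ and $\xi\in\E_k$, let $g_k(\ba,\xi)$ be the subsum over $x\equiv\xi\mmod{p^k}$. Put
\[
\rho_k(g,\xi)=\Big(\sum_{x\equiv\xi\mmod{p^k}}|\mathfrak{b}_x|^2\Big)^{1/2}
\qquad\text{and}\qquad
S_kg(\ba)=\sum_{\xi\in\E_k}|g_k(\ba,\xi)|^2 .
\]
The next lemma uses Lemma \ref{diff} twice, first on $G_k$ and then on $\T^2$.

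\begin{lemma}\label{key}
Suppose that $\sigma=\sum_x|\mathfrak{b}_x|^2\leq1$. Then for distinct $a,b\in A_p$ and $1\leq k\leq n$,
\[
\int_{S_kg>2}|g_1(\ba,a)g_1(\ba,b)|^{2t}\,d\ba\ll K^{2n+k}\sum_{\xi\in\E_k}\rho_k(g,\xi)^{2t+2}.
\]
\end{lemma}

\begin{proof}
Write $S=S_kg$ and $V=\sum_\xi\rho_k(g,\xi)^4$. For $\bb\in G_k$ we have
\[
g_k(\ba+\bb,\xi)=g_k(\ba,\xi)e(\beta_1\xi+\beta_2\xi^2),
\]
and in particular $S(\ba+\bb)=S(\ba)$. As a function of $\bb\in G_k$, the product $g_1(\ba+\bb,a)\overline{g_1(\ba+\bb,b)}$ is therefore a sum as in Lemma \ref{diff}, with $m=k$, type $(0,a,b)$ and coefficients $g_k(\ba,\xi)\overline{g_k(\ba,\eta)}$. Its $2t$-th moment on $G_k$ is thus at most $K^{2k}S(\ba)^{2t}$. On replacing $\ba$ by $\ba+\bb$ and averaging over $\bb$, we obtain
\begin{equation}\label{local}
\int_{S>2}|g_1(\ba,a)g_1(\ba,b)|^{2t}\,d\ba\leq K^{2k}\int_{S>2}S^{2t}\,d\ba\leq 2^{2t}K^{2k}\|S-\sigma\|_{\T^2}^{2t}.
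\end{equation}

Expanding the squares in $S$ gives
\[
S(\ba)-\sigma=\sum_{\substack{x\neq y\\ x\equiv y\mmod{p^k}}}\mathfrak{b}_x\overline{\mathfrak{b}_y}\,e\big(\alpha_1(x-y)+\alpha_2(x^2-y^2)\big).
\]
The squared moduli of these coefficients sum to at most $V$. Only types with $j\geq k$ occur, and there are at most $p^2$ for each $j$. By the triangle inequality and Lemma \ref{diff} with $m=n$,
\[
\|S-\sigma\|_{\T^2}\leq p^2\sum_{j\geq k}K^{(2n-j)/(2t)}V^{1/2}\ll K^{(2n-k)/(2t)}V^{1/2},
\]
since $K\geq2$. Hence \eqref{local} is $O(K^{2n+k}V^t)$. Finally, H\"older's inequality gives $V^t\leq\sigma^{t-1}\sum_\xi\rho_k(g,\xi)^{2t+2}$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}

Let $n\geq1$, and consider a sum
\begin{equation}\label{deff}
f(\ba)=\sum_{x\in\E_n}\mathfrak{a}_xe(\alpha_1x+\alpha_2x^2)\qquad\text{with}\qquad\sum_{x\in\E_n}|\mathfrak{a}_x|^2=1 .
\end{equation}
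For distinct $a,b\in A_p$, put $\mu_{a,b}(\ba)=\min\{|f_1(\ba,a)|,|f_1(\ba,b)|\}$. We first show that
\begin{equation}\label{broad}
\int_{\T^2}\mu_{a,b}^{6t}\,d\ba\ll K^{3n}.
\end{equation}

Fix $\lambda\geq1$. For $1\leq k<n$ put $\lambda_k=\lambda/(n-k)^2$, and call the class of $\xi\in\E_k$ modulo $p^k$ \emph{heavy} if $\rho_k(f,\xi)>1/\lambda_k$. As $\sum_\xi\rho_k(f,\xi)^2=1$, there are at most $\lambda_k^2$ such classes. Starting from $g^{(n)}=f$, obtain $g^{(k)}$ from $g^{(k+1)}$ by deleting all terms that lie in heavy classes modulo $p^k$. These make up at most $p\lambda_k^2$ complete classes modulo $p^{k+1}$, so Cauchy's inequality gives
\begin{equation}\label{delete}
\big|g^{(k+1)}_1(\ba,d)-g^{(k)}_1(\ba,d)\big|\leq\lambda_k\big(p\,S_{k+1}g^{(k+1)}(\ba)\big)^{1/2}\qquad(d\in A_p).
\end{equation}

Suppose that $\mu_{a,b}(\ba)>3p\lambda$. Let $k\in[1,n]$ be the largest index with $S_kg^{(k)}(\ba)>2$, or let $k=1$ if there is none. Summing \eqref{delete} over the indices $k,\dots,n-1$, we find that
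\[
\big|f_1(\ba,d)-g^{(k)}_1(\ba,d)\big|\leq\sqrt{2p}\,\lambda\sum_{i\geq1}i^{-2}\leq2p\lambda .
\]
Hence $|g^{(k)}_1(\ba,d)|>p\lambda$ for both $d=a$ and $d=b$. If $k=1$, this forces $S_1g^{(1)}(\ba)>2$. So in every case $S_kg^{(k)}(\ba)>2$, and $k<n$ because $S_nf$ is identically $1$. It follows that
\[
\lambda^{4t}\meas\{\mu_{a,b}>3p\lambda\}\leq\sum_{k=1}^{n-1}\int_{S_kg^{(k)}>2}\big|g^{(k)}_1(\ba,a)g^{(k)}_1(\ba,b)\big|^{2t}\,d\ba .
\]
The quantity $\rho_k(g^{(k)},\xi)$ vanishes on heavy classes and never exceeds $\rho_k(f,\xi)$. Lemma \ref{key} therefore yields
\[
\lambda^{4t}\meas\{\mu_{a,b}>3p\lambda\}\ll\sum_{k=1}^{n-1}K^{2n+k}\sum_{\substack{\xi\in\E_k\\ \lambda\rho_k(f,\xi)\leq(n-k)^2}}\rho_k(f,\xi)^{2t+2}.
\]
Multiply by $\lambda^{2t-1}$ and integrate over $\lambda\geq1$. A non-zero term on the right is present only for $\lambda\leq(n-k)^2/\rho_k(f,\xi)$, so
\[
\int_{\T^2}\mu_{a,b}^{6t}\,d\ba\ll1+\sum_{k=1}^{n-1}K^{2n+k}(n-k)^{4t}\sum_{\xi\in\E_k}\rho_k(f,\xi)^2\leq1+K^{3n}\sum_{i\geq1}i^{4t}2^{-i}.
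\]
This proves \eqref{broad}.

We now pass from $\mu_{a,b}$ to $f$. Write $\|\cdot\|_{6t}$ for the norm of $L^{6t}(\T^2)$, let $D_n$ be the supremum of $\|f\|_{6t}$ over all sums \eqref{deff}, and note that the same definition gives $D_0=1$. Separating the largest term of $f=\sum_df_1(\cdot,d)$, we have
\begin{equation}\label{split}
|f(\ba)|\leq\max_{d\in A_p}|f_1(\ba,d)|+\sum_{a\neq b}\mu_{a,b}(\ba).
\end{equation}
The substitution $x=d+pz$ expresses $|f_1(\ba,d)|$ as the modulus of a sum over $z\in\E_{n-1}$, evaluated at $(p\alpha_1+2dp\alpha_2,\,p^2\alpha_2)$. This map preserves the measure on $\T^2$, so $\|f_1(\cdot,d)\|_{6t}\leq D_{n-1}\rho_1(f,d)$. Consequently
\[
\int_{\T^2}\max_d|f_1(\ba,d)|^{6t}\,d\ba\leq D_{n-1}^{6t}\sum_d\rho_1(f,d)^{6t}\leq D_{n-1}^{6t}.
\]
By \eqref{broad} and \eqref{split}, we obtain $D_n\leq D_{n-1}+O(K^{n/(2t)})$. Summing a geometric series gives $D_n\ll K^{n/(2t)}$.

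Finally, let the weights on $\E(X)$ be arbitrary, put $R=\sum_{x\in\E(X)}|\mathfrak{a}_x|^2$, and choose $n$ with $p^{n-1}\leq X<p^n$. The elements of $\E(X)$ with exactly $m$ digits lie in $\E_m$, so the triangle inequality gives
\[
J_{3t}(X)\leq(D_1+\dots+D_n)^{6t}R^{3t}\ll K^{3n}R^{3t}\ll X^{3\kappa}R^{3t}.
\]
By Cauchy's inequality, the exponential sum in $J_s(X)$ has squared modulus at most $YR$. For $s\geq3t$ we conclude that
\[
J_s(X)\leq(YR)^{s-3t}J_{3t}(X)\ll Y^{s-3t}X^{3\kappa}R^s,
\]
which is Theorem \ref{main}.\qed

\end{document}
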